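\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}
\newtheorem{fact}[prop]{Fact}

\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}

\title{Zariski Kummer surfaces and elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Katsura and Sch\"utt that supersingular
Kummer surfaces are Zariski in every odd characteristic $p\not\equiv 1$ mod $12$.
Each such surface has an elliptic fibration with three singular fibers,
and one Frobenius base change makes it rational.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$.
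Zariski \cite{Z} discovered that a surface over $k$ can be dominated by the plane
without being rational. The most basic examples now carry his name.

\begin{df}
A non-rational surface $S$ is Zariski if $k(S)$ has a purely inseparable
extension of degree $p$ which is a rational function field over $k$.
\end{df}

A unirational K3 surface is supersingular, that is, it has Picard number $22$
(Shioda \cite{Sh1}). Conversely, supersingular K3 surfaces are Zariski for $p=2$
(Rudakov--Shafarevich \cite{RS1}), and supersingular Kummer surfaces are unirational for $p>2$
(Shioda \cite{Sh2}). A recent preprint of Zou \cite{Zou} obtains unirationality
for all Artin invariants $\sigma\leq 9$.
Katsura and Sch\"utt asked whether the covers can be chosen purely inseparable of degree $p$.
Our aim is to give a simpler proof of their main result.

\begin{thm}[Katsura--Sch\"utt \cite{KS}]\label{main}
If $p$ is odd and $p\not\equiv 1$ mod $12$, then every supersingular Kummer surface
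over $k$ is Zariski.
\end{thm}

The proof in \cite{KS} presents the surface as a quotient of an abelian surface by an
automorphism of order $3$ or $4$. It involves computations in quaternion orders, cyclic covers,
formal Brauer groups, $a$-numbers and quotients by $\alpha_p$.
None of these is needed here. We keep only the classical fact that the Artin invariant
determines the N\'eron--Severi lattice. From this lattice we read off an elliptic fibration,
possibly without section, whose singular fibers have Euler numbers $(8,8,8)$ or $(9,9,6)$.
Frobenius base change turns these into $(4,4,4)$ or $(3,3,6)$.
The sum drops from $24$ to $12$, so the new surface is rational.

Both steps use known ideas. Finding a genus one fibration through the lattice
is the method of Rudakov and Shafarevich \cite{RS1,RS2}, who applied it to quasi-elliptic
fibrations in characteristics $2$ and $3$. Elliptic surfaces with section which become
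rational after inseparable base change were studied by Katsura \cite{K}, and the case of
Proposition \ref{basechange} with a section should be attributed to him.
Frobenius base change without a section is studied by Bragg and Lieblich \cite{BL};
see in particular their Proposition 6.10 on purely inseparable multisections,
and the related unirationality criterion \cite[Theorem B]{Zou}.
The point of this note is that two specific fiber configurations give a cover of degree
exactly $p$, and that they reach every surface in Theorem \ref{main}.

The proof of Theorem \ref{main} occupies Sections \ref{s:ell} and \ref{s:kummer}.
As a supplement, Section \ref{s:ex} recovers the existence theorem which accompanies it.

\begin{thm}[Katsura--Sch\"utt \cite{KS}]\label{exist}
A Zariski K3 surface over $k$ with Artin invariant $\sigma$ exists in each of these cases:
\begin{enumerate}
\item[(i)] $\sigma=1$, $p\not\equiv 1$ mod $12$;
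\item[(ii)] $\sigma=2$, $p\not\equiv 1,49$ mod $60$;
\item[(iii)] $\sigma=3$, $p\equiv 3,5$ mod $7$.
\end{enumerate}
\end{thm}

\section{Preliminaries on K3 surfaces and elliptic fibrations}

This section lists the standard results that we use.
The root lattices $A_n,D_n,E_n$ are positive definite, and $U$ is the hyperbolic plane.
For a lattice $L$, we write $L^*$ for its dual and $L(m)$ for $L$ with the form multiplied by $m$.

If $X$ is a supersingular K3 surface, then $\NS(X)$ is even of signature $(1,21)$, and its
discriminant group $\NS(X)^*/\NS(X)$ is $(\Z/p)^{2\sigma}$.
The integer $\sigma\geq 1$ is the Artin invariant \cite{A}, \cite[\S 8]{RS2}.

\begin{fact}\label{f:lattice}
Let $p$ be odd.
\begin{enumerate}
\item[(i)] Supersingular Kummer surfaces have $\sigma=1$ or $2$, and both values occur
{\rm (\cite[Theorem 7.10]{O}, \cite{Sh3})}.
\item[(ii)] Any two even lattices of signature $(1,21)$ with discriminant group
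$(\Z/p)^{2\sigma}$ are isometric {\rm (\cite[\S 1]{RS2})}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[\S\S 3--4]{RS2}, \cite[Chapter V]{CD}}]\label{f:pencil}
Let $X$ be a K3 surface and $p$ odd. Any primitive isotropic vector of $\NS(X)$ is mapped by
an isometry of $\NS(X)$ to the fiber class of a genus one fibration $X\to\PP^1$.
This fibration is elliptic, or else $p=3$ and it is quasi-elliptic, with all reducible fibers
among the types $IV$, $IV^*$, $II^*$.
\end{fact}

We do not require fibrations to have a section. On a K3 surface, a genus one fibration is
relatively minimal and has no multiple fibers.

Let $S\to\PP^1$ be any relatively minimal elliptic fibration. For $P\in\PP^1$, let $F_P$ be the
fiber and $K_P$ the completion of $k(\PP^1)$ at $P$, with valuation $v$.
A non-multiple fiber has a component of multiplicity one. Hence, by Hensel's lemma, $F_P$ is
non-multiple exactly when the generic fiber has a $K_P$-point.
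In that case the generic fiber has a minimal Weierstrass equation
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
over $K_P$. We put $d_P=v(\Delta)$, where $\Delta$ is its discriminant.
By Ogg's formula, $d_P$ is at least the Euler number $e(F_P)$.
If there are no multiple fibers and $F$ is the fiber class, then the Euler number formula
\cite[Proposition 5.1.6]{CD} and the canonical bundle formula \cite[Theorem 2]{BM} read
\begin{equation}\label{global}
\sum_P d_P=12\,\chi(\OO_S),\qquad K_S\sim(\chi(\OO_S)-2)F.
\end{equation}

For three fiber types we also need the output of Tate's algorithm
\cite[IV.9.4, Steps 6, 8, 9]{Si}. In every characteristic, it gives a minimal equation as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
type & root lattice & $e(F_P)$ & lower bounds for $v(a_1),v(a_2),v(a_3),v(a_4),v(a_6)$\\
\hline
$I_0^*$ & $D_4$ & $6$ & $1,\ 1,\ 2,\ 2,\ 3$\\
$IV^*$ & $E_6$ & $8$ & $1,\ 2,\ 2,\ 3,\ 4$\\
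$III^*$ & $E_7$ & $9$ & $1,\ 2,\ 3,\ 3,\ 5$
\end{tabular}
\end{center}
For these fibers, and trivially for smooth ones, we thus have
\begin{equation}\label{tate}
v(a_i)\geq i\,e(F_P)/12\qquad (i=1,2,3,4,6).
\end{equation}

\section{Zariski elliptic K3 surfaces}\label{s:ell}

We begin with the criterion which produces the inseparable cover.

\begin{prop}\label{basechange}
Let $X\to\PP^1$ be an elliptic fibration on a K3 surface. Suppose that
\begin{enumerate}
\item[(a)] $p\equiv 2$ mod $3$ and there are three fibers of type $IV^*$, or
\item[(b)] $p\equiv 3$ mod $4$ and there are three fibers of types $III^*,III^*,I_0^*$.
\end{enumerate}
Then $X$ is Zariski.
\end{prop}

\begin{proof}
The three Euler numbers add up to $24$, which equals $\sum d_P$ by (\ref{global}).
So all other fibers are smooth, and $d_P=e(F_P)$ for every $P$.

Let $t$ be a coordinate on $\PP^1$, and let $Y\to\PP^1$ be the smooth relatively minimal model of
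the base change $t=s^p$. The generic fiber of $X$ is geometrically integral, so $k(Y)=k(X)(s)$
is purely inseparable of degree $p$ over $k(X)$. Points over the completions persist under
base change, so $Y$ has no multiple fibers.

Fix $P$ and an equation over $K_P$ as in (\ref{tate}). Write $p\,d_P=12n+d'_P$ with
$0\leq d'_P<12$. There is one point of the $s$-line above $P$; let $\pi$ be a uniformizer there.
The base change multiplies valuations by $p$, so $a_i$ acquires valuation at least
$ip\,d_P/12\geq in$. Rescaling $x,y$ by $\pi^{2n},\pi^{3n}$ therefore gives an equation
with integral coefficients $\pi^{-in}a_i$. Its discriminant $\pi^{-12n}\Delta$ has
valuation $d'_P<12$, so it is minimal.

The nonzero $d'_P$ are given by
\[
\text{(a)}\ \ (8p,8p,8p)\equiv(4,4,4),\qquad
\text{(b)}\ \ (9p,9p,6p)\equiv(3,3,6)\pmod{12}.
\]
In both cases $\sum d'_P=12$. By (\ref{global}), $\chi(\OO_Y)=1$ and $-K_Y$ is the class of a fiber.
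Thus all plurigenera of $Y$ vanish, and $h^1(\OO_Y)=1-\chi(\OO_Y)=0$.
By Castelnuovo's criterion \cite{Z}, $Y$ is rational.
\end{proof}

\section{Supersingular Kummer surfaces}\label{s:kummer}

In this section $p$ is odd and $p\not\equiv 1$ mod $12$, so $p\equiv 2$ mod $3$ or
$p\equiv 3$ mod $4$. The following lattice will supply the required fibers.

\begin{lm}\label{W}
There is an even positive definite lattice $W$ of rank $20$, with discriminant group $(\Z/p)^2$,
which contains
\begin{enumerate}
\item[(a)] $E_6\oplus E_6\oplus E_6$, if $p\equiv 2$ mod $3$;
\item[(b)] $E_7\oplus E_7\oplus D_4$, if $p\equiv 3$ mod $4$.
\end{enumerate}
If both congruences hold, either case may be chosen.
\end{lm}

\begin{proof}
(a) The lattice $L=E_6^{3}\oplus A_2(p)$ has determinant $9^2p^2$.
In the $i$-th copy of $E_6^*$, choose $u_i$ with $u_i^2=4/3$.
For the standard basis $\alpha,\beta$ of $A_2(p)$, the vector $w=(\alpha-\beta)/3$ lies in
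$A_2(p)^*$ and has $w^2=2p/3$. Imitating the glue of the Niemeier lattice of type $E_6^4$, put
\[
g_1=u_1+u_2+u_3,\qquad g_2=u_1-u_2+w.
\]
Then $g_1^2=4$, $g_1g_2=0$ and $g_2^2=2(p+4)/3\in 2\Z$.
The $g_i$ generate a subgroup $(\Z/3)^2$ of $L^*/L$, so adjoining them to $L$ gives
an even overlattice $W$ of index $9$.

(b) The lattice $L=E_7^{2}\oplus D_4\oplus A_1(p)^{2}$ has determinant $8^2p^2$.
In the $i$-th copy of $E_7^*$, choose $u_i$ with $u_i^2=3/2$.
Let $w_i$ be half a generator of the $i$-th copy of $A_1(p)$, so that $w_i^2=p/2$.
In $D_4^*$, take $z_1=(1,0,0,0)$ and $z_2=\frac12(1,1,1,1)$. Put
\[
g_1=u_1+w_1+z_1,\qquad g_2=u_2+w_2+z_1,\qquad g_3=u_1+u_2+z_2.
\]
Then $g_1^2=g_2^2=(p+5)/2\in2\Z$, $g_3^2=4$, $g_1g_2=1$ and $g_1g_3=g_2g_3=2$.
The $g_i$ generate a subgroup $(\Z/2)^3$ of $L^*/L$, so we obtain
an even overlattice $W$ of index $8$.

In both cases $\det W=p^2$ and the index is prime to $p$.
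Hence $W^*/W$ is the $p$-part of $L^*/L$, which is $(\Z/p)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $X$ be a supersingular Kummer surface. Take $W$ from Lemma \ref{W}, and call the three
root lattices listed there $R_1,R_2,R_3$. By Fact \ref{f:lattice},
\[
\NS(X)\cong U\oplus W(-1)\quad\text{or}\quad \NS(X)\cong U(p)\oplus W(-1),
\]
according as $\sigma=1$ or $2$. Apply Fact \ref{f:pencil} to an isotropic basis vector of the
first summand. This gives a genus one fibration on $X$ whose fiber class $F$ satisfies
$F^\perp/\Z F\cong W(-1)$.

The components of each reducible fiber $F_P$ generate an irreducible root lattice $T_P\subset W$,
and these lattices are mutually orthogonal. A root of $W$ lifts to a class $r\in F^\perp$ with
$r^2=-2$. By Riemann--Roch, $r$ or $-r$ is effective, and it is supported on fibers since $rF=0$.
Thus each root of $W$ lies in $\bigoplus T_P$, and hence in a single $T_P$.
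Being irreducible, each $R_i$ lies in a single $T_{P_i}$.

Recall that $E_6$ and $E_7$ do not embed in any $A_n$ or $D_n$, and that $D_4$ does not
embed in any $A_n$. So $T_{P_i}$ is of type $E$ if $R_i$ is, and of type $D$ or $E$ if $R_i=D_4$.
In particular $T_{P_1}$ and $T_{P_2}$ have rank at most $8$.
Any two of the $R_i$ have total rank greater than $8$, so $P_1,P_2,P_3$ are distinct.

If the fibration were quasi-elliptic, we would be in case (b) with $p=3$.
By Fact \ref{f:pencil}, each $T_{P_i}$ would be $E_6$ or $E_8$, and their total rank would be
at least $8+8+6>20$. Hence the fibration is elliptic.

A fiber of type $D$ or $E$ has Euler number $\operatorname{rank}T_P+2$. By (\ref{global}),
\[
24\ \geq\ \sum_{i=1}^3 e(F_{P_i})\ =\ \sum_{i=1}^3(\operatorname{rank}T_{P_i}+2)
\ \geq\ \sum_{i=1}^3(\operatorname{rank}R_i+2)\ =\ 24.
\]
So $T_{P_i}$ has the same rank as $R_i$, and by the restriction on its type, $T_{P_i}\cong R_i$.
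The three fibers are therefore $IV^*,IV^*,IV^*$ in case (a) and $III^*,III^*,I_0^*$ in case (b).
By Proposition \ref{basechange}, $X$ is Zariski. \qed

\section{K3 surfaces with Artin invariant 1, 2 and 3}\label{s:ex}

We turn to Theorem \ref{exist}. The cases not covered by Theorem \ref{main} need a few
explicit surfaces. We use the following observation.
Let $X$ be a supersingular K3 surface, let $L\subset\NS(X)$ have determinant prime to $p$,
and put $M=L^\perp$. Then $\NS(X)$ and $L\oplus M$ agree over $\Z_p$, where $L$ is unimodular.
This gives a natural surjection
\begin{equation}\label{surj}
M^*/pM^*\longrightarrow \NS(X)^*/\NS(X)\cong(\Z/p)^{2\sigma}.
\end{equation}

The surfaces in the next proposition and their rational covers come from \cite{KS}.
To find $\sigma$ we use the cyclotomic module structure, which \cite{KS} invokes for $p=3$.
In the form below it handles all characteristics at once.

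\begin{prop}\label{57}
Let $\ell=5$ and $p\equiv2,3$ mod $5$, or let $\ell=7$ and $p\equiv 3,5$ mod $7$.
Then the elliptic surface
\[
X_\ell:\quad y^2+xy=x^3+t^\ell x
\]
is a Zariski K3 surface with $\sigma=(\ell-1)/2$.
\end{prop}

\begin{proof}
The discriminant is $t^{2\ell}(1-64t^\ell)$. Tate's algorithm shows that $X_\ell$ is a K3 surface
with two reducible fibers: $I_{2\ell}$ at $0$, and $III^*$ ($\ell=5$) or $III$ ($\ell=7$) at $\infty$.

Put $a(u)=u-u^2$ and $b(w)=w^2+w$. The birational substitution $x=u\,b(w)$, $y=xw$ turns the
equation into $t^\ell=a(u)b(w)^2$. In particular $k(X_\ell)$ is separable over $k(u,w)$.
By assumption, $\ell$ divides $p+2$ or $2p+1$. Set $(u',w')=(u^{1/p},w)$ in the first case
and $(u',w')=(u,w^{1/p})$ in the second. Then $K=k(t,u',w')$ is purely inseparable of degree $p$
over $k(X_\ell)$. With $c=a(u')/b(w')$, we have respectively
\[
t^\ell=c^p\,b(w')^{p+2}\qquad\text{or}\qquad t^\ell=c\,b(w')^{2p+1}.
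\]
Hence $K=k(u',w',z)$ with $z^\ell=c$. For $m=u'/w'$, this relation gives
$w'=(m-z^\ell)/(m^2+z^\ell)$. So $K=k(m,z)$, and $X_\ell$ is Zariski, hence supersingular.

The zero section and the fiber components span a lattice of rank $23-\ell$ and determinant
$\pm4\ell$. The quotient of $\NS(X_\ell)$ by this lattice is the Mordell--Weil group \cite[\S 6]{SS}.
Adjoining the two-torsion section $(0,0)$ thus gives a lattice $L$ of determinant $\pm\ell$.
Its orthogonal complement $M$ has rank $\ell-1$, and $M\otimes\Q$ is the Mordell--Weil
group tensored with $\Q$.

Multiplication of $t$ by a primitive $\ell$-th root of unity is an automorphism of $X_\ell$
which preserves $L$ and $M$. The invariant sections come from the rational elliptic surface
$X_1$. That surface has fibers $I_2$ and $III^*$, so its Mordell--Weil rank is $8-1-7=0$.
Therefore $M$ has no nonzero invariant vector, and $M^*$ is a module over the cyclotomic
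ring $\Z[\zeta_\ell]$. Since $p$ is a primitive root modulo $\ell$, the ring $\Z[\zeta_\ell]/(p)$
is a field with $p^{\ell-1}$ elements, and $M^*/pM^*$ is a simple module.
The map (\ref{surj}) is equivariant and nonzero, so it is bijective. Thus $2\sigma=\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Theorem \ref{main} and Fact \ref{f:lattice}(i) give (i) and (ii) for odd $p\not\equiv1$ mod $12$.
The other primes in (ii) are $p=2$ and $p\equiv13,37$ mod $60$.
These, and all of (iii), are covered by Proposition \ref{57}.
For (i) with $p=2$, take the K3 surface $y^2+t^2(t+1)^2y=x^3$.
It has fibers of type $IV^*$ at $0,1,\infty$, so it is Zariski by Proposition \ref{basechange}.
Its sublattice $U\oplus E_6(-1)^3$ has rank $20$ and odd determinant, so (\ref{surj}) gives $\sigma=1$.
\end{proof}

\end{document}
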